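\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\title{On Cyclic Sieving for Rowmotion on\\ Plane Partitions of Height Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sh_n$ be the shifted staircase poset $([n]\times[n])/S_2$. We show that, for every $n\ge1$, rowmotion on the order ideals of $\Sh_n\times[3]$ exhibits cyclic sieving with respect to their size generating function, as conjectured by Rush and Shi. The proof uses layers resembling those in the noncrossing layer decomposition that Adenbaum used for promotion on $\mathsf V\times[\ell]$. As a further consequence we find all products of three chains with this property: for $a\ge b\ge c$, rowmotion on $[a]\times[b]\times[c]$ exhibits cyclic sieving if and only if $c\le2$, or $c=3$ and $\gcd(a+1,b+1)=1$.
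\end{abstract}

\section{Introduction}

Rowmotion permutes the order ideals of a finite poset; the definition is recalled in Section~\ref{sec:row}. It goes back to Brouwer and Schrijver~\cite{BS}, was factored into toggles by Cameron and Fon-Der-Flaass~\cite{CF}, and owes its name to Striker and Williams~\cite{SW}. We ask when its orbit sizes can be read off from the size generating function of the order ideals. This is the \emph{cyclic sieving phenomenon} of Reiner, Stanton, and White~\cite{RSW}; see Section~\ref{sec:csp}.

Answering a question of Reiner, Rush and Shi~\cite{RS} proved cyclic sieving on $P\times[k]$ for every minuscule poset $P$ and $k\le2$. For larger $k$, Mandel and Pechenik~\cite{MP} settled the two exceptional minuscule posets and reproved a result of Rush and Shi on the propellers. This leaves the rectangles and the shifted staircases $\Sh_n$. For rectangles, a computation of Dilks reported in~\cite{RS} shows that cyclic sieving fails on $[3]\times[3]\times[3]$. On the other hand, Rush and Shi found it on every poset $\Sh_n\times[3]$ that they tested, and they suggested the conjecture that it always holds there~\cite[Section~9]{RS}. Our first goal is to prove this conjecture, which is Theorem~\ref{thm:Main}. Our second is to settle the rectangles for every $k$, which is Theorem~\ref{thm:Box}. We do not treat $\Sh_n\times[k]$ for $k\ge4$. All of this concerns rowmotion on order ideals of $P\times[k]$, which is a different action from piecewise-linear rowmotion on $P$-partitions of height $k$.

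The strategy has a parallel in Adenbaum's work on $\mathsf V\times[\ell]$~\cite{A}, which builds on that of Hopkins and Rubey~\cite{HR}. There a word satisfying two ballot conditions is split into layers by noncrossing matchings, promotion is computed one layer at a time, and layers are deleted until an understood case is reached. We do something similar with a word encoding three nested lattice paths. Our layers are rows of polygons, and they assemble into a tiling of a disc that rotates under rowmotion. In particular $\row^{a+b+2}$ is the identity on $[a]\times[b]\times[3]$, the periodicity conjectured by Dilks, Pechenik, and Striker~\cite{DPS}. For us this is a preliminary step, and the contribution is the enumeration of fixed points. That comes from decomposing a symmetric tiling into layers a second time, starting at its center.

The paper has two further sections: Section~\ref{sec:Background} collects the background and states the theorems, and Section~\ref{sec:Proof} proves them. Our tilings have several close relatives. They extend the triangulated discs of~\cite{FKK} that are dual to $\mathfrak{sl}_3$-webs, for which promotion of standard tableaux is rotation~\cite{PPR} and words are read from distances to a base~\cite{T}. Webs related to three-row increasing tableaux appear in~\cite{K,PPS}. Tilings with no interior vertex are the bicolored subdivisions of~\cite{PSTW}, and our turning rule at an interior vertex is that of Postnikov's Grassmannian graphs~\cite{Po}.

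\section{Background}\label{sec:Background}

Throughout, $J(P)$ is the set of order ideals of a nonempty finite poset $P$, and $[j]_q=1+q+\dots+q^{j-1}$.

\subsection{Rowmotion}\label{sec:row}

For $I\in J(P)$, the order ideal $\row(I)$ is generated by the minimal elements of $P\setminus I$. Thus $\row$ has no fixed points. If $P$ is graded of rank $r$, the orbit of the empty ideal has size $r+2$.

The \emph{toggle} at $p\in P$ adds $p$ to an order ideal, or removes it, when the result is an order ideal, and otherwise does nothing. If $P$ is graded, toggling every rank once, in any order, gives a map conjugate to $\row$~\cite{CF}; see also~\cite[Section~2]{RS}. We will toggle the ranks of one parity and then those of the other.

We take $\Sh_n=\{(i,j):1\le i\le j\le n\}$ with the componentwise order. The order ideals of $\Sh_n\times[3]$ are identified with the symmetric order ideals of $[n]\times[n]\times[3]$, and this identification commutes with toggling a rank.

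\subsection{Cyclic Sieving}\label{sec:csp}

\begin{definition}[\cite{RSW,RS}]
Let $F_P(q)=\sum_{I\in J(P)}q^{|I|}$, and let $\omega$ be the order of $\row$ on $J(P)$. Rowmotion on $P$ \emph{exhibits cyclic sieving} if, for every $d\mid\omega$ and every primitive $d$th root of unity $\zeta$, the number of fixed points of $\row^{\omega/d}$ is $F_P(\zeta)$.
\end{definition}

Our two results are the following.

\begin{theorem}\label{thm:Main}
For every $n\ge1$, rowmotion on $\Sh_n\times[3]$ exhibits cyclic sieving. Its order is $2n+2$. For a divisor $d>1$ of $2n+2$, the map $\row^{(2n+2)/d}$ has no fixed points if $d$ is even, and has $2^{r-1}\binom{2r}{r}$ fixed points if $d$ is odd, where $r=(n+1)/d$.
\end{theorem}

\begin{theorem}\label{thm:Box}
Let $a\ge b\ge c\ge1$. Rowmotion on $[a]\times[b]\times[c]$ exhibits cyclic sieving if and only if $c\le2$, or $c=3$ and $\gcd(a+1,b+1)=1$.
\end{theorem}

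For minuscule $P$ one has $F_{P\times[k]}(q)=\prod_{p\in P}[k+\mathrm{rk}(p)+1]_q/[\mathrm{rk}(p)+1]_q$, where minimal elements have rank $0$~\cite{Pr}. After cancellation, with $N=a+b+2$, this gives
\begin{align}
F_{\Sh_n\times[3]}(q)&=\frac{1}{[n+2]_q}\qbinom{2n+2}{n+1}\prod_{i=1}^n(1+q^i),\label{eq:FS}\\
F_{[a]\times[b]\times[3]}(q)&=\qbinom{N-1}{b}^3\frac{[2]_q\,[a+1]_q\,[N]_q}{[N-1]_q\,[a+2]_q\,[b+1]_q^2\,[b+2]_q}.\label{eq:FB}
\end{align}
We evaluate these with the $q$-Lucas theorem: if $q$ is a primitive $d$th root of unity and $0\le i,j<d$, then $\qbinom{rd+i}{kd+j}=\binom rk\qbinom ij$. We also use Stembridge's theorem~\cite{St} that $F_{[a]\times[b]\times[c]}(-1)$ is the number of self-complementary plane partitions in the box.

\subsection{Ballot Words and Sweeps}\label{sec:words}

Let $\T_L$ be the set of triples $h=(h_1,h_2,h_3)$ of paths $\{0,\dots,L\}\to\Z$ with steps $\pm1$ that start at $0$, have a common endpoint, and satisfy $h_1\ge h_2\ge h_3$. We always put $N=L+2$. Taking the boundary paths of the three slices identifies $J([a]\times[b]\times[3])$ with the triples in $\T_{a+b}$ ending at $b-a$.

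For $0<i<L$, let $\tau_{t,i}$ exchange steps $i$ and $i+1$ of $h_t$ if the result lies in $\T_L$, and do nothing otherwise. This toggles one diagonal of slice $t$, and the parity of the ranks on that diagonal is determined by that of $t+i$. At each time $s\in\Z$, apply all $\tau_{t,i}$ with $t+i\equiv s\pmod 2$. If $h$ is the state just after time $0$, let $G(h)$ be the state just after time $2$. By Section~\ref{sec:row}, $G$ is conjugate to $\row$, both on each box and on the symmetric triples.

The maps $\tau_{t,i}$ and $\tau_{t',i'}$ commute unless $|t-t'|+|i-i'|=1$. We may therefore regroup the toggles without changing the values they produce. \emph{Sweep $m$} consists of the toggles $\tau_{t,i}$ at times $s=m+i$, performed in order of increasing $i$. Odd sweeps move $h_1$ and $h_3$, and even sweeps move $h_2$. Let $h^{(m)}$ be the state after sweep $m$. The map $h\mapsto h^{(0)}$ is a product of toggles, and $G(h)^{(m)}=h^{(m+2)}$.

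Record the $i$th steps of $h_1$ and $h_3$ together as an \emph{edge letter}
\[U=(1,-1),\qquad D=(-1,1),\qquad {+}=(1,1),\qquad {-}=(-1,-1),\]
and the $i$th step of $h_2$ as a \emph{vertex letter} $+$ or $-$. In all of our words the two kinds of letters alternate. Each letter moves a point $(X,Y)$: the letter $U$ adds $(1,1)$, the letter $D$ adds $(-1,-1)$, an edge letter $\pm$ adds $\pm(1,-1)$, and a vertex letter $\pm$ adds $\pm(-1,1)$.

\begin{definition}
A \emph{ballot word} is a nonempty word of even length whose walk, started at $(1,1)$, ends at $(1,1)$ and has $X,Y\ge0$ throughout.
\end{definition}

After $2i$ letters, $X=1+h_1(i)-h_2(i)$ and $Y=1+h_2(i)-h_3(i)$ are odd. So, once the kind of the first letter is chosen, ballot words of length $2L$ are the same as elements of $\T_L$. A coordinate can vanish only after a letter of the same kind as the first, and $X+Y\ge2$ always. We write $h^{(m)}$ with an edge letter first if $m$ is even, and with a vertex letter first if $m$ is odd.

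Let $S(m,i)$ be the $i$th letter of the kind that sweep $m$ leaves alone. Let the \emph{carried letter} $C(m,i)$ be the $i$th letter of the other kind at the moment when sweep $m$ has treated positions $1,\dots,i-1$.

\begin{lemma}\label{lem:carry}
Consider the walk of $h^{(m-1)}$.
\begin{enumerate}
\item If $m$ is odd, $C(m,i)$ is $U$, $+$, $-$, or $D$ according as neither coordinate, only $Y$, only $X$, or both have vanished by the end of the $i$th edge letter.
\item If $m$ is even, $C(m,i)$ is $+$ or $-$ according as the last coordinate to have vanished by the end of the $i$th vertex letter is $X$ or $Y$.
\end{enumerate}
Among letters of the kind being moved, the new $i$th letter is the old $(i+1)$st letter plus $C(m,i)-C(m,i+1)$ for $i<L$, and the new last letter is $C(m,L)$.
\end{lemma}

\begin{proof}
The toggle at $i$ either moves the carried step one place to the right, or is blocked, in which case the next carried step is its negative. The sum of the two steps is preserved, which gives the last sentence. If $z$ is the carried step of $h_t$, the proposed new value of $h_t(i)$ is $h_t(i+1)-z$. For $t=1$ this is less than $h_2(i)$ exactly when $z=1$ and $X=0$ after the $(i+1)$st edge letter. For $t=3$ the toggle is blocked exactly when $z=-1$ and $Y=0$ there. For $t=2$ it is blocked exactly when, after the $(i+1)$st vertex letter, either $z=-1$ and $X=0$, or $z=1$ and $Y=0$. Both statements are clear for $i=1$, so they follow by induction.
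\end{proof}

\section{Proof of Main Theorem}\label{sec:Proof}

We first attach a tiling to each ballot word, one layer at a time. We then follow the sweeps through the layers to see what rowmotion and the symmetries of the box do to the tiling. Finally we count symmetric tilings.

\subsection{Twisted Tilings and Their Layers}

\begin{definition}
A \emph{tiling} is a subdivision of a disc into faces, each bounded by a simple cycle with at least three edges, with the following properties and data.
\begin{enumerate}
\item Every interior vertex has degree at least $6$.
\item Each face $f$ has a sign $\sgn(f)$, and faces sharing an edge have opposite signs.
\item Each interior vertex $p$ has a \emph{twist} $\delta(p)$, an odd integer with $3\le\delta(p)\le\deg(p)-3$.
\item The boundary vertices and edges are numbered clockwise by $\Z/2N$, with even numbers at the vertices.
\end{enumerate}
Tilings are taken up to homeomorphisms preserving these data.
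\end{definition}

For a tiling $M$, let $RM$ be obtained by subtracting $2$ from each boundary number. Let $\overline M$ be obtained by reversing all signs, let $M^*$ be obtained by replacing each $\delta(p)$ with $\deg(p)-\delta(p)$, and put $M^\dagger=\overline M{}^*$. The \emph{charge} $\ch$ of a set of faces is $\sum_f\sgn(f)(|f|-2)$, where $|f|$ is the number of edges of $f$.

A \emph{ray} is a directed walk along interior edges, from the boundary to the boundary, whose other vertices are interior and which obeys the following rule. On arriving at an interior vertex $p$, turn the edge of arrival counterclockwise about $p$ through $\delta(p)$ corners to find the edge of departure. A ray is determined by its last edge. The rays of $M^*$ are the reverses of the rays of $M$.

Let $P$ be a path with at least one edge, drawn from left to right, or a cycle. A \emph{strip} over $P$ is a row of faces above $P$, cyclic if $P$ is a cycle, that covers each edge of $P$ once. Each face meets $P$ in one edge, and is then \emph{wide}, or in one vertex, and is then \emph{narrow}. Consecutive faces are not both wide, and they are glued along an edge with one end on $P$, called a \emph{rung}. There are no other identifications. The vertices and edges not meeting $P$ form the \emph{top}. If $P$ is a path, two \emph{side edges} join its ends to the ends of the top. A top vertex has at most three corners in the strip, and if it has three, the middle one belongs to a wide triangle. We also speak of the rungs and top of the fan of faces at a vertex.

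\begin{lemma}\label{lem:layers}
Let $u$ be a boundary vertex of a tiling $M$. The faces at $u$ form a fan whose top is a simple path, and we call this fan the \emph{core}. The tiling is built from the core by successively attaching strips, each over a subpath of the top of the core or of an earlier strip, and each with its side edges on the boundary of $M$.
\end{lemma}

\begin{proof}
We use the curvature count of small cancellation theory~\cite[Chapter~V]{LS}. The \emph{chord} of a face between two of its vertices is the edge of the face joining them, or a diagonal if there is no such edge. Let $Q$ be a disc cut out of $M$ along chords, and let $n_v$ be the number of corners of $Q$ at $v$. Euler's formula gives
\[\sum_{v\in\partial Q}(3-n_v)\ \ge\ 6+2\sum_{f\subset Q}(|f|-3).\]
Call $v\in\partial Q$ \emph{sharp} if $n_v\le2$. Then $Q$ has at least three sharp vertices. If it has exactly three, each has one corner and all faces of $Q$ are triangles.

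If two faces at $u$ share another vertex $v$, their chords from $u$ to $v$ must coincide, as otherwise they would bound a disc with only two boundary vertices. This proves the first claim.

The vertices of $\partial M$ cut the top of the core into subpaths. Each subpath $P$ is either a boundary edge of $M$, or bounds a disc $Q$ together with an arc of $\partial M$. An inner vertex of $P$ has at most three corners outside $Q$, and so at least three inside. We show from this property that the faces of $Q$ meeting $P$ form a strip. The subpaths of the top of that strip have the same property, so the lemma follows by induction.

If a face of $Q$ contains two vertices of $P$, the chord between them is an edge of $P$, since otherwise it cuts off a disc with at most two sharp vertices. Hence the faces $f_1,f_2,\dots$ met in order along $P$ are distinct, and each is wide or narrow. No two consecutive ones are wide.

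Now suppose $v\notin P$ lies on $f_i$ and $f_j$, with $i<j$. Let $p$ be the last vertex of $P$ on $f_i$, and $p'$ the first on $f_j$. If the chords $pv$ and $p'v$ coincide, they are the rung between $f_i$ and $f_j=f_{i+1}$. Otherwise they bound, with the part of $P$ from $p$ to $p'$, a disc in which only $p,p',v$ can be sharp. So these three vertices are distinct and have one corner each, and the face at $v$ is the triangle $pvp'$. The disc is therefore this single triangle. It is not part of $f_i$ or $f_j$, since neither contains the edge $pp'$. So it is a wide triangle $f_{i+1}=f_{j-1}$ with apex $v$. These are exactly the coincidences that occur in a strip.
\end{proof}

We call the core and the strips the \emph{layers} of $M$ at $u$. The \emph{level} $Z(v)$ is the least number of moves from $u$ to $v$, where a move joins two vertices of a common face. A \emph{parent} of $v$ is a vertex of level $Z(v)-1$ sharing a face with $v$. By Lemma~\ref{lem:layers}, the top of the core has level $1$, and the top of a strip is one level above its base. The parents of a top vertex are the base vertices of those faces of its layer that contain it.

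\begin{definition}\label{def:pointer}
Let $e$ be a boundary edge at $u$. Each vertex $v$ \emph{points} to a face $\kappa(v)$, as follows. The face $\kappa(u)$ is the one containing $e$. For $v\ne u$ choose a parent $p$. If only one face contains $v$ and $p$, it is $\kappa(v)$. Otherwise $vp$ is a rung. The corners at $p$ are divided into two sets by this rung and, if $p$ is interior, by the edge along which a ray arriving from $v$ would depart. Then $\kappa(v)$ is the face along $vp$ that lies in the same set as $\kappa(p)$.

The \emph{letter} of a boundary vertex $v$ is $\sgn\kappa(v)$. The \emph{letter} of a boundary edge is $U$ or $D$ if the level rises or falls along it clockwise, and is the sign of its face otherwise. If $\{u,e\}=\{m,m+1\}$, then $W_m(M)$ is the word of the letters at $m+3,\dots,m+2N-2$.
\end{definition}

Lemma~\ref{lem:strip} will show that the choice of parent does not matter. See Figure~\ref{fig:hex} for an example.

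\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.5]
\fill[gray!25] (0,0)--(210:1)--(270:1)--(330:1)--cycle;
\draw (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;
\foreach \t in {30,90,150,210,270,330}{\draw (0,0)--(\t:1); \fill (\t:1) circle (1pt);}
\foreach \t in {240,120,0}{\node at (\t:.55) {\scriptsize$+$};}
\foreach \t in {180,60,300}{\node at (\t:.55) {\scriptsize$-$};}
\node at (270:1.17) {$u$}; \node at (240:1.05) {$e$};
\node at (180:1.08) {$U$}; \node at (150:1.2) {$-$};
\node at (120:1.08) {$+$}; \node at (90:1.2) {$+$};
\node at (60:1.08) {$-$}; \node at (30:1.2) {$+$};
\node at (0:1.08) {$D$}; \node at (330:1.2) {$-$};
\end{tikzpicture}
\caption{A tiling with central twist $3$ and word $U{-}{+}{+}{-}{+}D{-}$. Deleting its one strip leaves the shaded core, whose word is ${+}{+}{-}{-}$.}
\label{fig:hex}
\end{figure}

\subsection{Deleting a Layer}

The letters $U$ and $D$ of $W_m(M)$ are the left and right side edges of the strips. So the noncrossing matching of the $U$'s with the $D$'s records the layers. We now find what deleting a layer does to the word.

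A \emph{run} in a word of signs is a maximal block of equal signs, regardless of the kinds of the letters. For a word $y$ of signs, linear or cyclic and nonconstant, define $\rho(y)$ as follows. Delete every run of even length, and replace every run of odd length by one letter, opposite in both sign and kind to the first letter of the run.

\begin{lemma}\label{lem:strip}
Suppose a strip is attached over $P$. Let $x$ be the word on $P$, omitting the two end vertices if $P$ is a path, and let $y$ be the word on the top. Then the pointers on the top are well defined, and $x=\rho(y)$. The sum of the vertex letters of $y$ exceeds that of $x$ by the charge of the strip. Conversely, every $y$ with $\rho(y)=x$ comes from exactly one signed strip over $P$ with twists at the inner vertices of $P$.
\end{lemma}

\begin{proof}
Let $p$ be an inner vertex of $P$; if $P$ is a cycle, all its vertices count as inner. Say that $\kappa(p)$ is the $\alpha$th corner from the left, and the $\alpha'$th from the right, among the corners at $p$ below $P$. We assume inductively that $\alpha,\alpha'\le2$, which is clear on a core. Let $g_0,\dots,g_{\beta+1}$ be the faces of the strip at $p$ from left to right, so that only $g_0$ and $g_{\beta+1}$ are wide. Define $\gamma$ by the equivalent equations
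\begin{equation}\label{eq:twist}
\delta(p)=\gamma+\alpha,\qquad \deg(p)-\delta(p)=(\beta+1-\gamma)+\alpha'.
\end{equation}
Both left sides are at least $3$, so $1\le\gamma\le\beta$. We call $g_\gamma$ the \emph{cut face} of $p$. As $\delta(p)$ is odd, its sign is opposite to that of $\kappa(p)$.

When the rung between $g_i$ and $g_{i+1}$ is turned counterclockwise, $\kappa(p)$ is the $(i+1+\alpha)$th corner passed. So the top of this rung points left if $i<\gamma$, and right otherwise. The ends of $P$ are boundary vertices, so rungs at the left end point right and rungs at the right end point left. It follows that every top vertex of a wide face points to that face, whichever parent is used. Only these vertices have two parents, so the pointers are well defined. It also follows that $\alpha,\alpha'\le2$ on the new top.

Assign each top edge to its face and each top vertex $v$ to $\kappa(v)$. Each face then receives exactly one run of $y$. A wide face receives both ends of its top, a cut face receives neither, and every other face receives one end. So the odd runs come alternately from wide faces, which lie over the edges of $P$, and cut faces, which lie over its inner vertices. In both cases sign and kind are reversed, and hence $x=\rho(y)$. Each face $f$ receives $|f|-2$ vertices, except that a cut face receives one fewer. The letter of its base vertex has the opposite sign, which gives the claim on the charge.

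Conversely, the runs of $y$ determine the signs and sizes of the faces, and which of them are wide and which are cut. This determines the strip, and \eqref{eq:twist} determines the twists. Since $\rho(y)=x$, the signs alternate around $p$, and $g_\gamma$ is opposite in sign to $\kappa(p)$. So both quantities in~\eqref{eq:twist} are odd. They are at least $2$, hence at least $3$, and the degree and twist of $p$ are admissible. By the first part, the top word of this strip is $y$.
\end{proof}

Thus attaching a strip replaces a factor $x=\rho(y)$ by $UyD$, or a cyclic word $x=\rho(y)$ by $y$. An odd run moves $(X,Y)$ exactly as the corresponding letter of $x$ does, and an even run does not move it. So each end of a run corresponds to a point in the walk of $x$, and there $(X,Y)$ is larger by $(1,1)$. The rest of the walk is unchanged. For cyclic words, whose walks will be closed, we use this to normalize the walk of $y$.

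\begin{lemma}\label{lem:height}
In this situation the following hold for $X$, and likewise for $Y$.
\begin{enumerate}
\item Within an even run, $X$ is at least its value at the corresponding point of $x$. Within an odd run, it exceeds the smaller of its values at the two corresponding points.
\item If a letter of $x$ lowers $X$ to $z$, then the letter following the corresponding odd run is of the same kind and also lowers $X$ to $z$.
\end{enumerate}
In particular, the minimum of $X$ is unchanged, as is the kind of letter after which it is attained.
\end{lemma}

\begin{proof}
The increments of $X$ alternate within a run, which gives (1). In (2), the run ends by lowering $X$ to $z+1$. The next letter is either $D$, or has the opposite sign and kind to the last letter of the run. In both cases it lowers $X$ again.
\end{proof}

\begin{prop}\label{prop:bij}
For each $m$, the map $W_m$ is a bijection from tilings with $N$ boundary vertices to $\T_L$. The paths of $W_m(M)$ end at $\ch(M)$.
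\end{prop}

\begin{proof}
In a core, all rungs point toward $e$. So a face $f$ contributes a run of length $2(|f|-2)$, and cores correspond bijectively to words of signs with all runs even. These are exactly the ballot words with no $U$ or $D$, since the walk of such a ballot word is at $(1,1)$ after every second letter. By Lemmas~\ref{lem:layers}, \ref{lem:strip}, and~\ref{lem:height}, the word of any tiling is a ballot word whose vertex letters sum to the charge.

A ballot word containing $U$ has a factor $UyD$ with $y$ a word of signs. Replacing it by $\rho(y)$ gives a shorter ballot word, by Lemma~\ref{lem:height}. By induction this is the word of a unique tiling, and by Lemma~\ref{lem:strip} there is a unique way to attach a strip that restores the original word. In any tiling with the original word, the factor $UyD$ belongs to a strip with nothing above it, so the tiling arises in this way.
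\end{proof}

\subsection{Sweeps on Layers}

For a boundary vertex $m$ and a boundary edge $j$, let $\ell_M(m,j)$ be the letter of $j$ when levels are measured from $m$. For a boundary edge $m$ and a boundary vertex $j$, let $\ell_M(m,j)$ be the letter of $j$ when $e=m$. The next lemma shows that the latter does not depend on which end of $e$ is taken as $u$.

\begin{lemma}\label{lem:odd}
Let $m$ be odd. The two ends of the edge $e=m$ give the same pointers. Sweep $m$ takes $W_{m-1}(M)$ to $W_m(M)$, and its carried letters satisfy
\begin{equation}\label{eq:carried}
-C(m,i)=\ell_{M^\dagger}(m+2i+1,\,m).
\end{equation}
\end{lemma}

\begin{proof}
Put $u=m-1$ and $u'=m+1$, and let $f$ be the face containing $e$. Build $M$ from its layers at $u$. For $v\ne u$, let $\epsilon(v)\in\{0,1,2\}$ be the number of coordinates that vanish before $v$, at a stage when $v$ is on the boundary.

In the core, the first letter makes $Y$ vanish if $\sgn(f)=+$, and $X$ otherwise. The other coordinate first vanishes at the first letter of the second run, if there is one. So $\epsilon(u')=0$, while $\epsilon=1$ at the other top vertices of $f$, and $\epsilon=2$ on the rest of the top.

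Now attach a strip, replacing $x$ by $UyD$. By Lemma~\ref{lem:height}, the first zero of a coordinate stays where it is unless it occurs at a letter of $x$. In that case the letter is an edge letter, and the first zero moves to the letter following the run of the wide face over that edge. Hence $\epsilon$ does not depend on the stage, the two first zeros keep their order, and each new vertex has the same $\epsilon$ as its leftmost parent. Along a top edge, $\epsilon$ increases by $0$ or $1$, since $X$ and $Y$ never vanish together.

We claim that the level measured from $u'$ is
\[Z'(v)=Z(v)-1+\epsilon(v)\quad(v\ne u),\qquad Z'(u)=1.\]
On each face $Z'$ varies by at most $1$. This is clear in the core. For a face of a strip with leftmost base vertex $p$, the previous paragraph shows that its values lie in $\{Z'(p),Z'(p)+1\}$. Moreover, each $v\ne u'$ shares a face with a vertex where $Z'$ is smaller by $1$. This vertex is $u'$ if $v$ lies on $f$, and is the leftmost parent of $v$ otherwise. As $Z'(u')=0$, the claim follows.

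The vertices of $f$ point to $f$ for both $u$ and $u'$. Every other vertex has a parent common to $u$ and $u'$. By induction on the level, Definition~\ref{def:pointer} gives the same pointers. So the vertex letters agree, as the sweep requires.

By Lemma~\ref{lem:carry}, $C(m,i)$ is $U$, $\sgn(f)$, or $D$ according as $\epsilon=0$, $1$, or $2$ at the vertex $m+2i+1$. In these three cases that vertex is closer to $u'$, equidistant, or closer to $u$. Since $-U=D$ as pairs, this is~\eqref{eq:carried}.

It remains to compare the edge letters. Where $\epsilon$ is constant along an edge, neither the sweep nor the change from $u$ to $u'$ alters its letter. At the first zero of $X$, the sweep changes $-$ to $U$, or $D$ to $+$. Both changes agree with the formula for $Z'$, but in the second case we must check that the face on this edge is positive. The first zero moved to this $D$ when its strip was attached. So the last run of that strip belongs to a wide face and ends with a vertex letter lowering $X$, which is a $+$. The first zero of $Y$ is treated in the same way. Finally, the new last letter $C(m,L)$ is $\sgn(f)$ if the core is $f$ alone, and $D$ otherwise. This is the letter of the edge $m-2$ for $Z'$.
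\end{proof}

\begin{lemma}\label{lem:even}
Let $m$ be even. Sweep $m$ takes $W_{m-1}(M)$ to $W_m(M)$, and \eqref{eq:carried} holds.
\end{lemma}

\begin{proof}
Here $u=m$ is fixed and $e$ changes from $m-1$ to $m+1$, so the layers and edge letters are unchanged. Build $M$ from its layers, with $e=m-1$. Call a vertex a \emph{switch} if a coordinate vanishes after its letter, and there is an earlier zero, the latest of which belongs to the other coordinate. We claim that the vertices $v\ne u$ whose pointers change are exactly the switches, and that each such pointer moves left across one rung.

In the core, the switches are the first letters of the runs after the first. These are the tops of the rungs, whose pointers do change from right to left.

Now attach a strip. By Lemma~\ref{lem:height}, a zero at an inner base vertex $p$ is replaced by a nonempty group of zeros of the same coordinate. The group begins at the vertex $v$ following the run of the cut face $g_\gamma$ of $p$. The only other new zeros repeat a zero at the left end of the base. So the old vertices remaining on the boundary keep their status, and the new switches are the vertices $v$ for which $p$ was a switch.

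On the other hand, the pointers on the top depend only on the cut faces. If $\kappa(p)$ moves left, then $\alpha$ falls by $1$ in~\eqref{eq:twist}, and $\gamma$ rises by $1$. The only effect is that the pointer of this same $v$ moves left across the rung $vp$. This proves the claim.

Turning $vp$ counterclockwise through $\delta(p)=\gamma+\alpha$ corners gives the edge crossed by the pointer of $p$. So the crossed edges form disjoint paths, apart from their common end $u$, and these paths are the rays ending at $u$. Hence a boundary vertex $j\ne m$ is a switch if and only if a ray runs from $j$ to $m$, and
\begin{equation}\label{eq:ray}
\ell_M(m+1,j)=-\ell_M(m-1,j)\quad\text{if and only if a ray runs from $j$ to $m$.}
\end{equation}

By Lemma~\ref{lem:carry}, the sweep deletes the first letter, negates the switches, and appends $C(m,L)$. The carried letter starts as the sign of the first face of the core and changes at each switch. There is one switch for each rung of the core, so $C(m,L)$ is the sign of the last face of the core. Thus the result is $W_m(M)$.

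Finally, $C(m,i)$ is the sign of the face on the edge $m+1$, negated once for each vertex $j$ with $m<j<m+2i+1$ from which a ray runs to $m$. These are the vertices to which a ray runs from $m$ in $M^*$. Applying \eqref{eq:ray} to $M^*$ as $e$ moves from $m+1$ to $m+2i+1$ gives $C(m,i)=\ell_{M^*}(m+2i+1,m)$. Reversing the signs gives~\eqref{eq:carried}.
\end{proof}

Equation~\eqref{eq:carried} lets us see the symmetries of the box in the tiling. Define $(\sigma h)_t(i)=h_t(L-i)-h_t(L)$ and $(\phi h)_t=-h_{4-t}$. The symmetric plane partitions are the fixed points of $\sigma$, and the self-complementary ones are the fixed points of $\sigma\phi$. Let $\Phi(h)$ be the tiling $M$ with $W_0(M)=h^{(0)}$.

\begin{prop}\label{prop:equiv}
The bijection $\Phi$ satisfies $\Phi(Gh)=R\Phi(h)$ and $\Phi(\phi h)=\overline{\Phi(h)}$. If $L$ is even, then $\Phi(\sigma h)=R^{N/2}\Phi(h)^\dagger$.
\end{prop}

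\begin{proof}
Let $M=\Phi(h)$. By Lemmas~\ref{lem:odd} and~\ref{lem:even}, $h^{(m)}=W_m(M)$ for all $m$. This gives the first identity, and also $S(m,i)=\ell_M(m,m+2i+1)$. The map $\phi$ commutes with the toggles at each time, reverses the signs in a word, and fixes $U$ and $D$. This gives the second identity.

Let $H_t(i,s)$ be the value of $h_t(i)$ just after time $s$. The components of $S$ and $C$ are
\begin{align*}
S_t(m,i)&=H_t(i,m+i-1)-H_t(i-1,m+i-2),\\
C_t(m,i)&=H_t(i,m+i-2)-H_t(i-1,m+i-1).
\end{align*}
As $L$ is even, passing to $\sigma h$ replaces $H_t(i,s)$ by $H_t(L-i,s)$, up to a constant. Put $j=m+2i+1$. Comparing the two formulas, the letter $S(m,i)$ for $\sigma h$ is the letter $-C(j-N,L+1-i)$ for $h$. By~\eqref{eq:carried} this equals $\ell_{M^\dagger}(m+N,j+N)$, which is the letter $\ell(m,j)$ of $R^{N/2}M^\dagger$. These letters determine the tiling, by Proposition~\ref{prop:bij}.
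\end{proof}

In particular $G^N$ is the identity. The orbit of the empty ideal has size $N$, so $\row$ has order $N=a+b+2$ on $[a]\times[b]\times[3]$, and order $N=2n+2$ on $\Sh_n\times[3]$.

\subsection{Layers from the Center and Completing the Proof}

A nontrivial automorphism of a subdivided disc that rotates the boundary can be realized as a rotation of the disc. So it preserves one vertex, edge, or face, its \emph{center}, and the group it generates acts freely on all the others. If it preserves signs, the center is not an edge.

Let $d\ge3$ divide $N$. A \emph{centered tiling} is a tiling fixed by $R^{N/d}$, except that, if the center is a vertex, its twist is replaced by a choice of left or right. We give it a cyclic word as follows. If the center is a face, it is the core, and its vertices have level $1$ and point to it. If the center is a vertex, the core is the fan around it. Its top has level $1$, the tops of its rungs point to the chosen side, and its other top vertices point to their only core face. The remaining levels and pointers, and the letters at all $2N$ boundary positions, are defined as in Definition~\ref{def:pointer}. Call a cyclic word \emph{balanced} if its walk is closed.

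\begin{prop}\label{prop:cyclic}
This is a bijection from centered tilings to balanced words on $\Z/2N$ with period $2N/d$. It commutes with rotation and with reversal of signs.
\end{prop}

\begin{proof}
The proof of Lemma~\ref{lem:layers} applies, with one change: the top of the core is a cycle $P$. If $P$ meets the boundary, it does so in at least $d$ vertices by symmetry, and it is cut into paths as before. Otherwise $P$ and the boundary enclose an annulus. The argument applied in the universal cover of this annulus shows that the faces meeting $P$ form a strip over $P$. Its top is again a symmetric cycle, and we repeat.

The word of a central face is constant. The word of a central fan is nonconstant with all runs even, and it determines the fan. It also determines the chosen side, according to whether the runs start with vertex letters or edge letters. These words are balanced, and attaching strips keeps them so. The word of a centered tiling inherits its symmetry, and the last sentence of the proposition is clear.

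Conversely, take a balanced word with the given period. It has equally many $U$'s and $D$'s. Repeatedly replace all innermost factors $UyD$ by $\rho(y)$, until only signs remain. Then apply $\rho$ to the whole cyclic word for as long as it is nonconstant and has an odd run. This shortens the word, since otherwise all runs would have length $1$ and $X$ would be strictly monotone. Each step leaves a nonempty balanced word with $d$-fold symmetry. We end with a constant word having at least $d\ge3$ edge letters, or with a word having at least $2d\ge6$ runs, all even. Either is the word of a unique admissible core. By Lemma~\ref{lem:strip} there is exactly one way to restore the strips. Uniqueness shows that the result has the symmetry of the word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Here $N=2n+2$. The case $d=1$ is trivial, so let $d>1$ divide $N$, and let $\zeta$ be a primitive $d$th root of unity. By Proposition~\ref{prop:equiv}, we must count the tilings with
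\begin{equation}\label{eq:fix}
R^{N/d}M=M\qquad\text{and}\qquad R^{n+1}M=M^\dagger.
\end{equation}

Suppose that $d$ is even. Then \eqref{eq:fix} gives $M=M^\dagger$, which is impossible because the face on the boundary edge $1$ changes sign. Also \eqref{eq:FS} vanishes at $\zeta$. Indeed, the factors before the product form a polynomial, the $q$-Catalan number, which vanishes if $d=2n+2$. For smaller $d$ the factor $1+q^{d/2}$ vanishes.

Suppose that $d$ is odd, and put $r=(n+1)/d$. Then \eqref{eq:fix} is equivalent to $R^rM=M^\dagger$. The underlying subdivision has a rotation $g$ of order $2d$ that reverses signs. Its center is not a face, and since $g^2$ preserves signs it is not an edge, so it is a vertex $o$. The condition on the twists is $\delta(gp)=\deg(p)-\delta(p)$.

The rotation $g$ shifts the corners at $o$ by an odd number $s$, and $2d=\deg(o)/\gcd(s,\deg(o))$. Hence $\deg(o)/2$ is odd, and the condition at $o$ has exactly one admissible solution. Every other orbit of interior vertices has the even size $2d$. On such an orbit the condition has as many solutions as the condition $\delta(gp)=\delta(p)$, since in both cases one twist is chosen freely. So our count is half the number of centered tilings with $R^rM=\overline M$, the factor $2$ being the choice of side.

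By Proposition~\ref{prop:cyclic}, those correspond to balanced words in which a shift by $2r$ reverses the signs and keeps $U$ and $D$. Such a word is determined by $r$ vertex letters and $r$ edge letters. The signs cancel over a period, so the word is balanced exactly when these edge letters include equally many $U$'s and $D$'s. There are $2^r$ choices for the vertex letters. The number of choices for the edge letters is the constant term of $(z+2+z^{-1})^r$, which is $\binom{2r}r$. So \eqref{eq:fix} has $2^{r-1}\binom{2r}r$ solutions.

At $q=\zeta$ we have $[n+2]_q=1$ and $\qbinom{2n+2}{n+1}=\binom{2r}r$. Since $d$ is odd, $\prod_{i=1}^d(1+\zeta^i)=2$, and so $\prod_{i=1}^n(1+\zeta^i)=2^{r-1}$. Thus \eqref{eq:FS} takes the value $2^{r-1}\binom{2r}r$ as well.
\end{proof}

\subsection{Cyclic Sieving on Products of Three Chains}

Let $M$ be the tiling of an order ideal of $[a]\times[b]\times[3]$, and let $\iota$ be its number of interior vertices. We have $\ch(M)=b-a$, and Euler's formula gives $\sum_f(|f|-2)=a+b+2\iota$. Hence
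\begin{equation}\label{eq:ab}
b=\sum_{\sgn(f)=+}(|f|-2)-\iota,\qquad a=\sum_{\sgn(f)=-}(|f|-2)-\iota.
\end{equation}

\begin{prop}\label{prop:count}
Let $d\ge3$ and $N=a+b+2=dr$. Consider the centered tilings of charge $b-a$. There are none unless $d$ divides $b$, $b+1$, or $a$.
\begin{enumerate}
\item If $b=dk$, all have a face as center, and there are $\binom rk\binom{r-1}k^2$ of them.
\item If $b+1=dk$, all have a vertex as center, and there are $2\binom rk\binom{r-1}k\binom{r-1}{k-1}$ of them.
\end{enumerate}
\end{prop}

\begin{proof}
The vertex letters of the cyclic word sum to the charge if the center is a vertex, and to the charge plus $2\sgn(f)$ if it is a face $f$. This holds for the core and is preserved by Lemma~\ref{lem:strip}. So the number of vertex letters $+$ is $b$, $b+1$, or $b+2=N-a$, according as the center is a negative face, a vertex, or a positive face. This number is a multiple $dk$ of $d$. This proves the first claim, and since $d\ge3$ it also determines the center.

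The center can also be read from the minima of the walk. For a negative face, $X$ is least after edge letters and $Y$ after vertex letters. For a positive face the reverse holds. For a vertex, both are least after letters of the same kind. This is clear for the core and is preserved by Lemma~\ref{lem:height}.

A balanced word with $k$ vertex letters $+$ per period is a triple of infinite paths $h_1,h_2,h_3$ whose steps have period $r$, each with $k$ up steps per period. Fix $h_2$, in one of $\binom rk$ ways. We count the choices of $h_1$ by a cycle lemma argument. Put $\mu(s)=\min_i\bigl(h_1(i+s)-h_2(i)\bigr)$. Writing edge letters first, $X$ is least after edge letters exactly when $\mu(1)<\mu(0)$. We have $\mu(s+1)-\mu(s)=\pm1$, because this difference is odd and at most $1$ in absolute value. We also have $\mu(r)-\mu(0)=2k-r$. So exactly $r-k$ of the $r$ cyclic shifts of $h_1$ have $\mu(1)<\mu(0)$.

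Therefore $X$ is least after edge letters for $\frac{r-k}r\binom rk=\binom{r-1}k$ choices of $h_1$, and after vertex letters for the other $\binom{r-1}{k-1}$. The same argument with $\min_i\bigl(h_2(i)-h_3(i+s)\bigr)$ shows that $Y$ is least after vertex letters for $\binom{r-1}k$ choices of $h_3$, and after edge letters for $\binom{r-1}{k-1}$. Proposition~\ref{prop:cyclic} now gives both counts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Box}]
The case $c\le2$ is \cite[Theorems~1.1 and~1.2]{RS}. Let $c=3$, write $F$ for the polynomial~\eqref{eq:FB}, and let $\zeta$ be a primitive $d$th root of unity, where $N=dr$.

First suppose that $\gcd(a+1,b+1)=1$, and let $d\ge3$. Then $d$ does not divide $b+1$. If $d$ divides neither $a$ nor $b$, there are no fixed points by Proposition~\ref{prop:count}. In this case $[N]_q$ vanishes at $\zeta$ and the denominator of~\eqref{eq:FB} does not, so $F(\zeta)=0$. If $b=dk$, then
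\[F(\zeta)=\binom{r-1}k^3\frac r{r-k}=\binom rk\binom{r-1}k^2,\]
in agreement with Proposition~\ref{prop:count}. The case $d\mid a$ follows by exchanging $a$ and $b$.

If $d=2$, then $a$ and $b$ are both even. By~\eqref{eq:ab}, a half turn preserving signs cannot then be centered at a vertex, so it pairs off the interior vertices. Hence there are as many tilings of charge $b-a$ with $R^{N/2}M=M$ as with $R^{N/2}M=M^*$. By Proposition~\ref{prop:equiv}, the latter correspond to the self-complementary plane partitions, of which there are $F(-1)$. So cyclic sieving holds.

Next suppose that $d=\gcd(a+1,b+1)>1$, and write $b+1=dk$. If $d\ge3$, then \eqref{eq:FB} gives
\[F(\zeta)=-\zeta(1+\zeta)\,V,\qquad\text{where}\quad V=\binom rk\binom{r-1}k\binom{r-1}{k-1}>0.\]
For $d\ge4$ this is not real, so cyclic sieving fails. For $d\in\{2,3\}$ we have $a+1,b+1\ge2d$, since $a,b\ge3$. So we can arrange $4d$ faces with $d$-fold symmetry around a single interior vertex, in such a way that $|f|-2$ sums to $b+1$ over the positive faces and to $a+1$ over the negative ones. By~\eqref{eq:ab} this tiling belongs to our box. If $d=2$, it gives a fixed point of $G^{N/2}$, while $F(-1)=0$ because $3ab$ is odd. If $d=3$, then $F(\zeta)=V$, and by Proposition~\ref{prop:count} this is the number of invariant tilings with the central twist omitted. Each of these admits at least one central twist, and the one just constructed admits four. So there are more than $F(\zeta)$ fixed points.

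Finally let $c\ge4$, and put $p=a+b+c-1$. By~\cite{DPS}, rowmotion on the box is conjugate to $K$-promotion on increasing $a\times b$ tableaux with entries at most $p$, and $K$-promotion cyclically shifts the set of entries. The \emph{deflation} of a tableau $T$ with $p_0$ distinct entries relabels them $1,\dots,p_0$ in order. By~\cite[Section~5]{MP}, $K$-promotion acts on the deflation as $K$-promotion with bound $p_0$ if $1$ is an entry of $T$, and trivially otherwise. So $T$ is fixed by $p$ steps if and only if its deflation is fixed by $p_0$ steps, a condition that does not involve $p$.

The $4\times4$ tableau in \cite[Figure~1]{DPS} has $p_0=11$ and, for $p=12$, an orbit of size $36$. Thus $\row^p$ is not the identity for $(a,b,c)=(4,4,4)$. By the previous paragraph this property passes from $(a,b,c)$ to $(a,b,c+1)$, with no restriction on the relative sizes of $a,b,c$. By symmetry it holds whenever $a,b,c\ge4$. The orbit of the empty ideal has size $p$, so the order $\omega$ of $\row$ is a proper multiple of $p$. By the product formula, every root of $F_{[a]\times[b]\times[c]}$ has order at most $p$. So this polynomial is nonzero at a primitive $\omega$th root of unity, although $\row$ has no fixed points.
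\end{proof}

\end{document}
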